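\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\hR}{\widehat R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\gsp}{\mathfrak{sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Closed symplectic manifolds\\ of Ricci type and of Bochner type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that a symplectic connection of Ricci type on a closed manifold of dimension at least four is either flat or the Levi-Civita connection of a pseudo-K\"ahler metric of constant holomorphic sectional curvature. This determines the moduli space of such connections on the torus. We also prove that closed Bochner-flat pseudo-K\"ahler and para-K\"ahler manifolds are locally symmetric, in every signature.
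\end{abstract}

\section{Introduction}

The torsionfree connections which preserve a symplectic form make up an infinite dimensional space, and one tries to distinguish some of them by their curvature. In dimension at least four the curvature tensor has two irreducible components \cite{V}, one of which is determined by the Ricci tensor. The connection is {\em of Ricci type} if the other one vanishes. (See \cite{BCGRS} for a survey.) The corresponding condition on a pseudo-K\"ahler or para-K\"ahler metric is the vanishing of the {\em Bochner tensor}. Cahen and Schwachh\"ofer \cite{CS} showed that these three geometries, together with the connections of special symplectic holonomy, have a common local theory. There is a finite dimensional family of local models, and most of them are not locally symmetric. In this paper we ask which models occur on closed manifolds.

The answer is known under additional hypotheses. Compact simply connected manifolds with one of these geometries are Hermitian symmetric spaces \cite{CS}; for homogeneous connections of Ricci type this goes back to \cite{CGHR1}. Compact Bochner-flat K\"ahler manifolds with a {\em definite} metric are locally symmetric, by the work of Kamishima \cite{Ka} and Bryant \cite{Br}. Cahen, Gutt, Horowitz and Rawnsley \cite{CGHR2} took up the problem of describing all connections of Ricci type on the torus. They solved it for formal deformations of the standard connection, and deduced that analytic curves which start at the standard connection consist of flat connections. To our knowledge the problem has remained open even for the torus. The difficulty is that the fundamental group may be infinite, and that compactness does not imply completeness when there is no definite metric. We settle the question for all three geometries, with no hypothesis on the fundamental group, the signature or completeness.

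One step of our argument resembles the work of Baues and Cort\'es \cite{BC} on Abelian simply transitive groups and flat special K\"ahler manifolds. They write a symplectic connection as the sum of a flat connection and a tensor, and separate the curvature equation into a linear and a quadratic part. The quadratic part forces a cubic form to have {\em isotropic support}. We make a similar separation on an auxiliary symplectic vector bundle, which carries a parallel quadratic form. Here the quadratic equation has an inhomogeneous term, a multiple of the symplectic form. On a closed manifold it forces the nilpotent part of the parallel form to be supported on an isotropic line. The isotropic cubic forms of \cite{BC} then reappear as the moduli of the torus.

The auxiliary bundles are not new. They are implicit in \cite{Br,CS}, and the one for Ricci type is described in \cite{CGS,ES}. Excluding compact forms of a geometry by proving that the volume form is exact is an idea of Benoist and Labourie \cite{BL}, developed further by Morita \cite{Mo}. For semisimple parallel forms we compare the periods of a flow at different fixed points. This is the phenomenon behind the orbifold singularities in \cite{Br}.

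\tableofcontents

\subsection{Statement of main results and outline of the paper}

Manifolds are smooth and connected. Unless we say otherwise, $M$ has real dimension $2n\ge4$. Closed means compact without boundary.

\paragraph{Connections of Ricci type}
Section \ref{support} contains the result on supports which is common to both parts of the paper. In section \ref{ricci} we use it to prove:

\begin{Th}\label{RicciThm}
Let $\n$ be a symplectic connection of Ricci type on a closed symplectic manifold $(M,\om)$. Then either $\n$ is flat, or it is the Levi-Civita connection of a pseudo-K\"ahler metric with K\"ahler form $\om$ and nonzero constant holomorphic sectional curvature.
\end{Th}

The topology of $M$ decides between the two cases.

\begin{Cor}\label{EulerCor}
The connection $\n$ is flat if and only if $\chi(M)=0$. If $\dim M=4$ and $\n$ is not flat, then $M$ is the complex projective plane or a compact quotient of the complex hyperbolic plane, with its standard connection.
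\end{Cor}

Now let $(V,\om)$ be a symplectic vector space. We use $\om$ to view $S\in S^3V$ as a commutative product $(X,Y)\mapsto S_XY$ with $S_X\in\gsp(V)$. Put
\[ C(V):=\bigcup_U S^3U\subset S^3V , \]
where $U$ runs through the Lagrangian subspaces. Let $D$ be the standard connection of $V$.

\begin{Th}\label{TorusThm}
Let $T=V/\Lambda$ be a torus of dimension at least four, with the constant symplectic form $\om$. The map $S\mapsto D+S$ induces a bijection from
\[ C(V)\,/\,({\rm Sp}(V)\cap{\rm GL}(\Lambda)) \]
onto the set of connections of Ricci type on $(T,\om)$ modulo symplectomorphisms. Moreover, any symplectic form on a torus of dimension at least four which admits a connection of Ricci type is diffeomorphic to a constant form.
\end{Th}

\paragraph{Bochner-flat manifolds}
The second part of the paper is section \ref{bochner}. There we remove the definiteness hypothesis from the theorem of Kamishima and Bryant.

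\begin{Th}\label{BochnerThm}
A closed Bochner-flat pseudo-K\"ahler manifold is either flat, or locally the product of two pseudo-K\"ahler manifolds of constant holomorphic sectional curvatures $c\ne0$ and $-c$. (One factor may be a point.)
\end{Th}

The remaining geometry is called Bochner-bi-Lagrangian in \cite{CS}. It turns out to be the easiest one.

\begin{Th}\label{ParaThm}
A closed Bochner-flat para-K\"ahler manifold is locally symmetric.
\end{Th}

We do not treat the fourth class of \cite{CS}, the connections of special symplectic holonomy. See Remark 3.

\section{Curvature proportional to the symplectic form}\label{support}

In this section $(M,\om)$ is a closed symplectic manifold of dimension $2n$. We use only that $\om$ is closed and that $\om^n$ is not exact.

\begin{Lem}\label{traceLem}
If the curvature of a connection on a real vector bundle over $M$ has trace $c\,\om$ for a constant $c$, then $c=0$.
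\end{Lem}

\begin{proof}
The trace vanishes for a metric connection, and it changes by an exact form when the connection is changed.
\end{proof}

Let $(E,\Om)$ be a symplectic vector space. We identify $\gsp(E)$ with $S^2E$. The {\em support} of $N\in\gsp(E)$ is then its image.

A nilpotent $N$ has a {\em weight filtration}. This is the unique finite decreasing filtration $(W^k)$ of $E$ such that $NW^k\subset W^{k+2}$ and $N^k$ induces an isomorphism $W^{-k}/W^{-k+1}\to W^k/W^{k+1}$ for all $k\ge0$. If $H$ is the neutral element of an $\mathfrak{sl}_2$-triple containing $N$, with $[H,N]=2N$, then $W^k$ is the sum of the eigenspaces of $H$ with eigenvalue at least $k$. We put $m_k:=\dim W^k/W^{k+1}$. Then $m_{-k}=m_k\ge m_{k+2}$ for $k\ge0$.

\begin{Prop}\label{supportProp}
Let $(E,\Om)$ be a symplectic vector bundle over $M$, with a connection $\hn$ which preserves $\Om$ and has curvature
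\[ \hR=2\,\om\otimes N+\tau\otimes J . \]
Here $\tau$ is a two-form, and $N$, $J$ are commuting parallel sections of $\gsp(E)$, with $N\ne0$ nilpotent and $J$ semisimple. Then $m_1>0$ and $m_0\ge2n$. In particular $\rk E\ge 2n+2m_1$. In the case of equality, the support of $N$ is an isotropic subbundle of rank $m_1$.
\end{Prop}

\begin{proof}
The weight filtration consists of parallel subbundles. We first split it. Consider the sections $H$ of $\gsp(E)$ with
\[ [H,J]=0,\qquad (H-k)W^k\subset W^{k+1}\quad\mbox{for all }k . \]
They exist locally: in a frame obtained by radial parallel transport $\Om$, $N$ and $J$ are constant, and the Jacobson--Morozov theorem applies in the reductive centralizer of $J$. The conditions are affine in $H$, so a partition of unity gives a global section. It is diagonalizable, and its eigenbundles $E_k$ satisfy $W^k=E_k\oplus W^{k+1}$. They are $J$-invariant, and $\Om(E_k,E_l)=0$ unless $k+l=0$.

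We decompose $\hn$ and $N$ by degree:
\[ \hn=D+\Phi_1+\Phi_2+\cdots,\qquad N=N_2+N_3+\cdots . \]
The connection $D$ preserves $\Om$ and each $E_k$. The one-form $\Phi_j$ has values in $\gsp(E)$ and maps $E_k$ to $E_{k+j}$. From $\hn N=0$ we get $DN_2=0$. Since $J$ has degree zero, the parts of degree one and two of the curvature equation are
\begin{equation}\label{split}
d^D\Phi_1=0,\qquad d^D\Phi_2+\Phi_1\wedge\Phi_1=2\,\om\otimes N_2 .
\end{equation}

Suppose that $m_1=0$. Then $E_k=0$ for all odd $k$, so $\Phi_1=0$. Also $E_{-2}\ne0$, because $N\ne0$. For an endomorphism $B$ of degree two, let $\ell(B)$ be the trace of
\[ E_{-2}\xrightarrow{\ B\ }E_0\xrightarrow{\ N_2\ }E_2\xrightarrow{\ (N_2^2)^{-1}\ }E_{-2}. \]
The functional $\ell$ is $D$-parallel and $\ell(N_2)=m_2$. So (\ref{split}) gives $d\,\ell(\Phi_2)=2m_2\,\om$, which is impossible. This proves $m_1>0$.

Next we work with differential forms whose values are polynomials on the fibres of $E_{-1}$. For $v\in E_{-1}$ put
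\[ Q(v):=\Om(N_2v,v),\qquad \psi(v):=\Om(\Phi_2v,v),\qquad \sigma(v):=\Om((\Phi_1\wedge\Phi_1)v,v). \]
The quadratic form $Q$ is nondegenerate and $D$-parallel. By (\ref{split}),
\[ d^D\sigma=0,\qquad 2\,\om\,Q-\sigma=d^D\psi . \]
It follows that
\begin{equation}\label{power}
(2\,\om\,Q)^n-\sigma^n=d^D\Big(\psi\wedge\sum_{j=0}^{n-1}(2\,\om\,Q)^j\wedge\sigma^{n-1-j}\Big).
\end{equation}
Since $\Phi_1$ has values in $\gsp(E)$, we have
\[ \sigma(v)(X,Y)=2\,\Om(\Phi_1(X)v,\Phi_1(Y)v). \]
So at each point the two-form $\sigma(v)$ is pulled back by a linear map $T_xM\to(E_0)_x$.

Suppose that $m_0<2n$. Then $\sigma(v)^n=0$ for all $v$, that is, $\sigma^n=0$. Let $\Delta$ be the Laplacian of $Q$ on the fibres of $E_{-1}$. It is $D$-parallel, and
\[ \Delta Q^k=2k\,(2k+m_1-2)\,Q^{k-1}. \]
Hence $\Delta^nQ^n$ is a nonzero constant. Applying $\Delta^n$ to (\ref{power}) shows that $\om^n$ is exact, a contradiction.

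Finally, if $\rk E=2n+2m_1$ then $E=E_{-1}\oplus E_0\oplus E_1$, and the image of $N$ is $E_1$.
\end{proof}

\section{Symplectic connections of Ricci type}\label{ricci}

Our convention is $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$. For tangent vectors $X,Y$ of $(M,\om)$ we define $X\circ Y\in\gsp(TM)$ by
\[ (X\circ Y)Z:=\om(X,Z)Y+\om(Y,Z)X . \]
A torsionfree connection $\n$ with $\n\om=0$ is of Ricci type if
\begin{equation}\label{Rtype}
R(X,Y)=2\,\om(X,Y)\rho+X\circ\rho Y-Y\circ\rho X
\end{equation}
for a section $\rho$ of $\gsp(TM)$. The Ricci tensor is then $(2n+2)\,\om(\rho\,\cdot,\cdot)$.

We recall the structure equations \cite{CGR,CS}, in our normalization. There are a vector field $u$ and a function $f$ such that
\begin{equation}\label{Rstr}
\n_X\rho=u\circ X,\qquad \n_Xu=(\rho^2+f)X .
\end{equation}
The first equation is the second Bianchi identity. The second follows from it, because $[R(X,Y),\rho]=\rho^2X\circ Y-\rho^2Y\circ X$.

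\subsection{The parallel quadratic form}

Let $\cT:=\bR e\oplus TM\oplus\bR e'$. We extend $\om$ to a symplectic form $\Om$ on $\cT$ by declaring $e,e'$ orthogonal to $TM$ and $\Om(e,e')=1$. We denote by $\pi$ the projection onto $TM$. For an endomorphism $B$ of $\cT$, we write $\pi B$ for the induced endomorphism of $TM$. Define a connection and a section $A$ of $\gsp(\cT)$ by
\[
\begin{array}{ll}
\hn_Xe=X, & Ae=-e',\\[2pt]
\hn_XZ=\n_XZ-\om(\rho X,Z)\,e-\om(X,Z)\,e',\qquad & AZ=\rho Z-\om(u,Z)\,e,\\[2pt]
\hn_Xe'=\om(u,X)\,e-\rho X, & Ae'=fe-u .
\end{array}
\]
The connection preserves $\Om$. We write $\hn=\n+\Phi$, where $\n$ is extended by $\n e=\n e'=0$.

\begin{Prop}[compare \cite{CGS,ES}]\label{tractorProp}
The curvature of $\hn$ is $\hR=2\,\om\otimes A$, and $A$ is parallel.
\end{Prop}

\begin{proof}
A section of $\gsp(\cT)$ is determined by its values on $e$ and $e'$ and by the endomorphism it induces on $TM$. Since $\n$ is torsionfree, $\hR(X,Y)e=-2\,\om(X,Y)e'$. By (\ref{Rtype}),
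\[ \pi\hR(X,Y)=R(X,Y)-X\circ\rho Y+Y\circ\rho X=2\,\om(X,Y)\rho . \]
With $q:=\om(u,\cdot)$ we find
\begin{align*}
\hR(X,Y)e'={}&\big(dq(X,Y)+2\,\om(\rho X,\rho Y)\big)e\\
&-(\n_X\rho)Y+(\n_Y\rho)X+q(Y)X-q(X)Y .
\end{align*}
By (\ref{Rstr}), $dq(X,Y)=2\,\om((\rho^2+f)X,Y)$ and
\[ (\n_X\rho)Y-(\n_Y\rho)X=q(Y)X-q(X)Y+2\,\om(X,Y)u . \]
Hence $\hR(X,Y)e'=2\,\om(X,Y)(fe-u)$. This proves the first claim. The Bianchi identity of $\hn$ now reads $\om\wedge\hn A=0$, which implies $\hn A=0$ because $n\ge2$.
\end{proof}

So the eigenvalues of $A$ are constant, and its generalized eigenspaces and Jordan components are parallel. The next lemma shows that parallel endomorphisms give rise to symmetries.

\begin{Lem}\label{affineLem}
Let $B$ be a parallel section of $\gsp(\cT)$ which commutes with $A$. Put $h:=\Om(Be,e)$ and $B':=B-hA$.
\begin{itemize}
\item[(i)] $\xi:=B'e$ is a vector field, $dh=2\,\om(\xi,\cdot)$ and $\n\xi=\pi B'$.
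\item[(ii)] The flow of $\xi$ preserves $\n$.
\item[(iii)] Let $M$ be closed and let $x$ be a critical point of $h$. The flow of $\xi$ at time $t$ is the identity if and only if $\exp(tB'_x)=1$.
\item[(iv)] If $h$ is constant then $B=hA$.
\end{itemize}
\end{Lem}

\begin{proof}
Since $\Om(Ae,e)=1$, we have $B'e\perp e$. The operator $AB'$ is self-adjoint for $\Om$, so $\Om(AB'e,e)=0$ and $B'e\perp Ae$. Thus $\xi$ is a section of $TM$. The two formulas of (i) follow by differentiating $h$ and $B'e$, using $\hn_Xe=X$.

For (ii), note that $B'e'=-A\xi$ has $TM$-component $-\rho\xi$. As $B'\in\gsp(\cT)$, this gives
\[ B'Z=-\om(\rho\xi,Z)\,e+\n_Z\xi-\om(\xi,Z)\,e' . \]
Therefore $\pi[\Phi_X,B']=\xi\circ\rho X-X\circ\rho\xi$. We apply $\pi$ to the equation $\hn_XB'=-dh(X)A$ and obtain
\[ \n_X(\n\xi)=2\,\om(X,\xi)\rho+X\circ\rho\xi-\xi\circ\rho X=R(X,\xi). \]
This is the equation of an affine vector field.

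At a zero $x$ of $\xi$ the operator $B'_x$ annihilates $e$ and $Ae$. So it preserves $T_xM$, where it acts as $\n\xi$. The differential of the flow at $x$ is therefore the restriction of $\exp(tB'_x)$. An affine transformation of $M$ is determined by its one-jet at a point, which proves (iii). If $h$ is constant, then $\xi=0$ and $\n\xi=0$, so $B'=0$.
\end{proof}

\subsection{Closed manifolds}

\begin{proof}[Proof of Theorem \ref{RicciThm}]
The generalized eigenspaces of $A$ for the eigenvalues with positive real part add up to a real parallel subbundle. By Lemma \ref{traceLem} it is zero. The spectrum of $A$ is symmetric under $\lambda\mapsto-\lambda$, so it is purely imaginary. Hence $\cT$ is the orthogonal sum of the generalized eigenbundles of $A^2$, with eigenvalues $-\lambda^2$, $\lambda\ge0$.

Suppose first that $A$ is not semisimple. Choose one of these bundles $E$ on which the nilpotent part $N$ of $A$ is nonzero, and let $J$ be the semisimple part. Proposition \ref{supportProp} applies to $E$ with $\tau=2\om$. Since $\rk\cT=2n+2$, it shows that $E=\cT$ and that the support of $N$ is a line. This line is $J$-invariant and $J^2=-\lambda^2$, so $\lambda=0$ and $J=0$. Thus $A$ has rank one. Its image is spanned by $Ae=-e'$, so $\rho=\pi A=0$ and $\n$ is flat.

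From now on $A$ is semisimple. We claim that it is invertible. Let $P$ be the orthogonal projection onto $\ker A$. Then $Pe$ is orthogonal to $e$ and to $Ae$, so it is a vector field $Y$, and $\n Y=\pi P$. Since $Pe\in TM$ and $Pe'=-PAe=0$, we get
\[ \dv Y=\tr \pi P=\tr P=\rk\ker A , \]
where the divergence refers to the parallel volume form $\om^n$. The integral of a divergence vanishes, which proves the claim.

Next we show that $A^2$ has only one eigenvalue. Suppose not. Let $\lambda$ be the largest modulus of an eigenvalue of $A$, and let $P$ now be the projection onto $\ker(A^2+\lambda^2)$. We apply Lemma \ref{affineLem} to $B=AP$, so that $B'=A(P-h)$. By (iv), $h$ is not constant. At a critical point $(P-h)e=0$, so the critical value is $0$ or $1$. Both values occur, as the minimum and the maximum of $h$.

Where $h=0$ we have $B'=AP$. By (iii), the flow of $\xi$ at time $t=2\pi/\lambda$ is the identity. Where $h=1$ we have $B'=A(P-1)$, so (iii) gives $\exp(tA(P-1))=1$. But $A(P-1)$ has an eigenvalue $i\mu$ with $0<\mu<\lambda$. This is a contradiction.

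We conclude that $A^2=-\lambda^2$ with $\lambda>0$. From $A^2e=u-fe$ we obtain $u=0$. Then $\rho$ is parallel by (\ref{Rstr}), and $\rho^2=-\lambda^2$. So $I:=\rho/\lambda$ is a parallel complex structure which preserves $\om$, and $\n$ is the Levi-Civita connection of the pseudo-K\"ahler metric $\om(\cdot,I\cdot)$. For $\rho=\lambda I$, formula (\ref{Rtype}) is the curvature tensor of nonzero constant holomorphic sectional curvature.
\end{proof}

\begin{proof}[Proof of Corollary \ref{EulerCor}]
A closed flat affine manifold with a parallel volume form has Euler characteristic zero, by a theorem of Klingler \cite{Kl}.

If $\n$ is not flat, then $A/\lambda$ makes $\cT$ a complex vector bundle of rank $n+1$ with scalar curvature form $2i\lambda\om$. It is the sum of $(TM,I)$ and a trivial line bundle. So the total real Chern class of $(M,I)$ is $(1+x)^{n+1}$, where $x$ is a nonzero multiple of $[\om]$. Hence $\chi(M)=(n+1)\,x^n[M]\ne0$, where $M$ has the complex orientation.

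Let $n=2$. If the metric is definite, it is complete, and $M$ is one of the space forms listed. If it is indefinite, then $\om^2$ is negative for the complex orientation, so $\chi(M)<0$. A compact complex surface with $\chi<0$ is birationally ruled \cite[Ch.~VI]{BHPV}. The first Chern class has degree $2$ on a general fibre, which is a sphere. But $\cT$ is projectively flat of rank $3$, so its degree on any sphere is divisible by $3$. This excludes the indefinite case.
\end{proof}

\subsection{The moduli space of the torus}

We need two known results.
\begin{itemize}
\item[(a)] \cite[Theorems A and 7.1]{FGH} A closed flat affine manifold with nilpotent fundamental group and a parallel volume form is a complete quotient $V/\Gamma$. The Zariski closure of $\Gamma$ is a unipotent group of affine transformations which acts simply transitively on $V$.
\item[(b)] \cite[Section 2]{BC} The Abelian simply transitive groups of affine symplectic transformations of $V$ are exactly the connected groups with Lie algebra $\{(S_X,X)\mid X\in V\}$, where $S\in C(V)$. These tensors satisfy $S_XS_Y=0$ for all $X,Y$.
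\end{itemize}
The orbit map of the group in (b) is
\[ \varphi_S(X)=X+\tfrac12S_XX . \]
Its inverse is $\varphi_{-S}$, and its differential is $1+S_X$. From $S_XS_Y=0$ we get $\varphi_S^*\om=\om$ and $\varphi_S^*D=D+S$. In particular $D+S$ is a flat symplectic connection on $V/\Lambda$, and so it is of Ricci type.

\begin{proof}[Proof of Theorem \ref{TorusThm}]
Let $\n$ be of Ricci type for some symplectic form $\om_1$ on $T$. It is flat by Corollary \ref{EulerCor}. The Zariski closure in (a) is Abelian and preserves the parallel symplectic form. By (b), the inverse of its orbit map identifies $(T,\om_1,\n)$ with a torus $V'/\Lambda'$ which carries a constant symplectic form and a connection $D+S'$, $S'\in C(V')$. This proves the last assertion.

Let $\om_1=\om$. After composing with a linear isomorphism $V'/\Lambda'\to V/\Lambda$, we may assume that the identification is homotopic to the identity of $T$. The new constant form is then cohomologous to $\om$, and so equal to it. Therefore $\n$ is symplectomorphic to $D+S$ for some $S\in C(V)$.

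Finally, let a symplectomorphism of $T$ carry $D+S$ to $D+S'$. Its lift to $V$ has the form $\varphi_{-S'}\circ\alpha\circ\varphi_S$ with $\alpha$ affine, so it is a polynomial map. It differs from a linear map $L\in{\rm GL}(\Lambda)$ by a periodic map, and a periodic polynomial is constant. Hence $L\in{\rm Sp}(V)$ and $S'=L\cdot S$. Conversely, any such $L$ induces an equivalence.
\end{proof}

\section{Bochner-flat manifolds}\label{bochner}

We treat pseudo-K\"ahler and para-K\"ahler manifolds together. Let $\mathbb K=\bR+i\bR$, where $i^2=-1$ in the first case and $i^2=1$ in the second. Then $TM$ is a bundle of free $\mathbb K$-modules of rank $n$ with a parallel Hermitian form $\la\cdot,\cdot\ra=g+i\om$, linear in the first argument. The Bochner tensor vanishes if and only if there is a Hermitian endomorphism $\rho$ with
\begin{equation}\label{Btype}
\begin{split}
R(X,Y)Z={}&\la Z,\rho Y\ra X+\la Z,Y\ra\rho X-\la Z,\rho X\ra Y-\la Z,X\ra\rho Y\\
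&+2i\,\om(\rho X,Y)Z+2i\,\om(X,Y)\rho Z .
\end{split}
\end{equation}
The structure equations were derived in \cite{Br} for definite metrics and in \cite{CS} in general. In our normalization they state that there are a vector field $u$ and a real function $f$ such that
\begin{equation}\label{Bstr}
(\n_X\rho)Z=\la Z,u\ra X+\la Z,X\ra u+g(X,u)Z,\qquad \n_Xu=(f-\rho^2)X .
\end{equation}

\subsection{The parallel Hermitian form}

Let $\cT:=\mathbb Ke\oplus TM\oplus\mathbb Ke'$, where $e,e'$ are null, orthogonal to $TM$, and $\la e,e'\ra=1$. We use $\pi$ as before. Define a unitary connection and a Hermitian endomorphism by
\[
\begin{array}{ll}
\hn_Xe=X, & A_0e=e',\\[2pt]
\hn_XZ=\n_XZ-\la Z,\rho X\ra\,e-\la Z,X\ra\,e',\qquad & A_0Z=\rho Z-\la Z,u\ra\,e,\\[2pt]
\hn_Xe'=i\,\om(u,X)\,e+\rho X, & A_0e'=fe-u .
\end{array}
\]
Let $A$ be the tracefree part of $A_0$.

\begin{Prop}\label{BtractorProp}
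The curvature of $\hn$ is $\hR=2i\,\om\otimes A+2i\,\tau\otimes1$ for a real two-form $\tau$, and $A$ is parallel. If $A$ satisfies a quadratic equation with real coefficients, then $u=0$ and $M$ is locally symmetric.
\end{Prop}

\begin{proof}
Put $\tau_0:=\om(\rho\,\cdot,\cdot)$ and $q:=\om(u,\cdot)$. Using (\ref{Btype}) for the second line, we compute
\begin{align*}
\hR(X,Y)e&=2i\,\tau_0(X,Y)e+2i\,\om(X,Y)e',\\
\pi\hR(X,Y)&=2i\,\tau_0(X,Y)+2i\,\om(X,Y)\rho,\\
\hR(X,Y)e'&=2i\,\tau_0(X,Y)e'+i\big(dq(X,Y)+2\,\om(\rho X,\rho Y)\big)e\\
&\quad+(\n_X\rho)Y-(\n_Y\rho)X+i\,q(Y)X-i\,q(X)Y .
\end{align*}
By (\ref{Bstr}), $dq(X,Y)=2\,\om((f-\rho^2)X,Y)$, and the last line of the display equals $-2i\,\om(X,Y)u$. So $\hR=2i\,\om\otimes A_0+2i\,\tau_0\otimes1$. The tracefree part of the Bianchi identity is $\om\wedge\hn A=0$, and hence $\hn A=0$.

If $A$ satisfies a quadratic equation, then $A_0^2e=fe-u$ lies in the span of $e$ and $e'$. So $u=0$, and $\rho$ and $R$ are parallel.
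\end{proof}

The next lemma uses only the following properties.
\begin{itemize}
\item[$(*)$] The Hermitian form and the Hermitian endomorphism $A$ are parallel, $\la e,e\ra=0$ and $\la Ae,e\ra=1$. The map $X\mapsto\hn_Xe$ identifies the Hermitian bundle $TM$ with $\{e,Ae\}^\perp$, and $\n=\pi\circ\hn$.
\end{itemize}

\begin{Lem}\label{KillingLem}
Let $B$ be a real polynomial in $A$. Put
\[ h:=\la Be,e\ra,\qquad k:=\la BAe,e\ra-h\la A^2e,e\ra,\qquad B':=B-hA-k . \]
\begin{itemize}
\item[(i)] $Y:=B'e$ is a vector field, $dh=2g(Y,\cdot)$, $\n Y=\pi B'$ and $\dv Y=2\tr_{\mathbb K}B'$. The field $iY$ is Killing.
\item[(ii)] At a critical point $x$ of $h$, the operator $B'_x$ annihilates $e$ and $Ae$ and acts on $T_xM$ as $\n Y$. If $M$ is closed, the flow of $iY$ at time $t$ is the identity if and only if $\exp(itB'_x)=1$.
\end{itemize}
\end{Lem}

\begin{proof}
The functions $h$ and $k$ are real, and they are chosen so that $B'e$ is orthogonal to $e$ and $Ae$. Differentiation gives the formulas for $dh$ and $\n Y$. The operator $B'$ maps $e$ into $TM$, and the coefficient of $Ae$ in $B'Ae$ is $\la B'Ae,e\ra=0$. So $B'$ and $\pi B'$ have the same trace. Since $\n Y$ is Hermitian, $iY$ is Killing. Part (ii) follows as in Lemma \ref{affineLem}.
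\end{proof}

\begin{proof}[Proof of Theorem \ref{ParaThm}]
Take $B=A^2$, and let $x$ be a maximum point of $h$. The Hessian $X\mapsto2\la B'X,X\ra$ at $x$ is semidefinite. Since $i\bar\imath=-1$, it changes sign when $X$ is replaced by $iX$. So it vanishes, and $B'_x=0$ by Lemma \ref{KillingLem}(ii). The parallel endomorphism $A^2-h(x)A-k(x)$ is therefore zero, and Proposition \ref{BtractorProp} applies.
\end{proof}

\subsection{The pseudo-K\"ahler case}

From now on $\mathbb K=\bC$ and $M$ is closed.

\begin{Lem}\label{ssLem}
Either $M$ is flat, or $A$ is diagonalizable with real eigenvalues.
\end{Lem}

\begin{proof}
Let $E$ be the generalized eigenbundle for an eigenvalue $\lambda$, of complex rank $d$. The real trace of its curvature is $-4d\,({\rm Im}\,\lambda)\,\om$. So $\lambda$ is real by Lemma \ref{traceLem}. It follows that $E$ is nondegenerate, and ${\rm Im}\,\la\cdot,\cdot\ra$ is a symplectic form on it.

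Suppose that $N:=i(A-\lambda)$ is nonzero on $E$. Proposition \ref{supportProp} applies with $J=i$. The weight filtration is complex, so $m_1\ge2$. Since $\cT$ has real rank $2n+4$, we get $E=\cT$, and the support of $N$ is an isotropic complex line. We have $A-\lambda=A_0-\kappa$ for a real function $\kappa$. The support is spanned by $(A_0-\kappa)e=e'-\kappa e$, which is null only if $\kappa=0$. Hence the image of $A_0$ is $\bC e'$, and $\rho=\pi A_0=0$.
\end{proof}

Now let $A$ be diagonalizable, with distinct real eigenvalues $\lambda_j$ and eigenprojections $P_j$. The functions $h_j:=\la P_je,e\ra$ satisfy
\begin{equation}\label{moment}
\sum_jh_j=0,\qquad\sum_j\lambda_jh_j=1 .
\end{equation}
For an indefinite metric $h_j$ may vanish at points where $P_je\ne0$. The next lemma deals with this. It is valid under the assumptions $(*)$, also in complex dimension one.

\begin{Lem}\label{nullLem}
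If $h_j$ has a zero, then the section $P_je$ has a zero.
\end{Lem}

\begin{proof}
Let $d$ be the rank of $P_j$. We apply Lemma \ref{KillingLem} to $B=P_j$, so that $h=h_j$ and $k=h\,(\lambda_j-\la A^2e,e\ra)$. On $\Sigma:=h^{-1}(0)$ we have $B'=P_j$. Hence $Y=P_je$ and $\dv Y=2d$ along $\Sigma$.

Suppose that $\Sigma$ is not empty and that $P_je$ has no zero. Then $\Sigma$ is a regular level set of $h$. Moreover $d\ge2$, since the nondegenerate eigenspace contains the nonzero null vector $P_je$. We have
\[ Yh=2\la B'e,B'e\ra=2\la P_je,B'e\ra=2h\,(1-\lambda_jh-k). \]
So $Y$ is tangent to $\Sigma$, and $L_Ydh=2\,dh$ along $\Sigma$. The equation $dh\wedge\nu={\rm vol}$ defines a volume form $\nu$ on the compact manifold $\Sigma$, and $L_Y\nu=(2d-2)\nu$. Since $d\ge2$, this contradicts Stokes' theorem.
\end{proof}

\begin{Prop}\label{twoProp}
The endomorphism $A$ has at most two eigenvalues.
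\end{Prop}

\begin{proof}
Suppose that there are at least three. We first reduce to the case of exactly three. Apply Lemma \ref{KillingLem} to $B=A^2$. At a critical point $x$ of $h$ we have $(A^2-hA-k)e=0$, so $e_x$ lies in the sum of two eigenspaces. Add a third eigenspace, and let $P$ be the projection onto the sum of the remaining ones.

At a zero of the section $Pe$ we also have $PAe=0$. Hence its derivative $X\mapsto PX$ maps the tangent space onto the image of $P$. So the component of $\{Pe=0\}$ through $x$ is a closed submanifold $M'$, with tangent bundle $\ker P\cap\{e,Ae\}^\perp$. This bundle is complex, nondegenerate and of positive rank. Thus $M'$ is pseudo-K\"ahler, and it satisfies $(*)$ with $\ker P$ in place of $\cT$. The rest of the proof uses only $(*)$. We may therefore assume that there are exactly three eigenvalues.

We say that a point has {\em type $j$} if $P_je=0$ there. Since $e$ is not an eigenvector, a point has at most one type. By (\ref{moment}), at a point of type $j$ we have
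\begin{equation}\label{values}
h_j=0,\qquad h_l=-h_m=\frac1{\lambda_l-\lambda_m},\qquad\mbox{where }\{j,l,m\}=\{1,2,3\}.
\end{equation}
At such a point $e$ and $Ae$ span the same nondegenerate plane as $P_le$ and $P_me$. For every $B$ the vector $B'e$ lies in this plane and is orthogonal to it, so it vanishes. Thus $B'$ is the difference between $B$ and the affine function of $A$ which agrees with $B$ on the eigenspaces $l$ and $m$.

A projection $P_j$ is not an affine function of $A$, so the corresponding operator $P_j'$ is nowhere zero. By Lemma \ref{KillingLem}(ii), $h_j$ is not constant. At each of its critical points $P_j'e=0$, so that point has a type. By (\ref{values}) the maximum and the minimum have different types. Hence at least two types occur.

Let $j$ and $l$ be two types which occur, and let $m$ be the third index. Then
\[ P_j'=P_j\quad\mbox{at type }j,\qquad
P_j'=-\frac{\lambda_l-\lambda_m}{\lambda_j-\lambda_m}\,P_l\quad\mbox{at type }l . \]
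By Lemma \ref{KillingLem}(ii), both expressions determine the minimal period of the same flow. So $|\lambda_l-\lambda_m|=|\lambda_j-\lambda_m|$, that is, $\lambda_m$ is the midpoint of $\lambda_j$ and $\lambda_l$.

By (\ref{values}), $h_m$ now has opposite signs at the points of type $j$ and of type $l$. So it has a zero, and Lemma \ref{nullLem} shows that type $m$ occurs as well. The argument just given, applied to the types $j$ and $m$, shows that $\lambda_l$ is the midpoint of $\lambda_j$ and $\lambda_m$. This is impossible for three distinct numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BochnerThm}]
Suppose that $M$ is not flat. By Lemma \ref{ssLem} and Proposition \ref{twoProp}, $A$ is diagonalizable with at most two eigenvalues, which are real. There are exactly two, since $e$ is not an eigenvector. By Proposition \ref{BtractorProp}, $u=0$ and $\rho$ is parallel. Now (\ref{Bstr}) gives $\rho^2=f$, so $f$ is constant and $A_0^2=f$. Since $A_0$ has two distinct real eigenvalues, $f>0$.

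The eigenbundles of $\rho$ for the eigenvalues $\pm\sqrt f$ are parallel, complex and orthogonal. They define a local product decomposition. By (\ref{Btype}) the factors have constant holomorphic sectional curvatures $\pm8\sqrt f$.
\end{proof}

\noindent
{\bf Remark 1} Indefinite metrics do occur in Theorems \ref{RicciThm} and \ref{BochnerThm}. The twistor space of a closed quaternionic hyperbolic manifold is locally modelled on the space of negative lines in $\bC^{2,2m}$, which has constant holomorphic sectional curvature. The product of two complex projective spaces, with the difference of the Fubini--Study metrics, is Bochner-flat.

\medskip\noindent
{\bf Remark 2} The comparison of periods cannot be replaced by a local integral identity. Weighted projective spaces carry Bochner-flat metrics \cite{Br} and connections of Ricci type \cite{CS} which are not locally symmetric. They are compact orbifolds, and Stokes' theorem holds on them.

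\medskip\noindent
{\bf Remark 3} For a connection of special symplectic holonomy the local theory of \cite{CS} again provides a parallel section, this time of a bundle of orthogonal or exceptional Lie algebras. Its centralizer may have a one-dimensional centre although the connection is not locally symmetric. In that case there is no global flow to which our comparison of periods could be applied. We do not know whether such connections exist on closed manifolds.

\end{document}
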